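\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,a4wide,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}

\title[A dichotomy for ordinals and compact lines]{The weak$^*$-topological dichotomy\\ for arbitrary ordinals and for compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

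\begin{abstract}
Kania, Koszmider and Laustsen proved that a weakly$^*$ compact subset of $C_0[0,\omega_1)^*$ is uniformly Eberlein compact unless it contains a copy of $[0,\omega_1]$. We prove the same for $C[0,\theta]^*$, where $\theta$ is any ordinal, and more generally for $C(S)^*$, where $S$ is a continuous image of a closed subspace of a countable product of compact ordinal intervals. There is an analogous result at every regular uncountable cardinal. As an application, an operator from $C[0,\theta]$ into an arbitrary Banach space either factors through a $c_0$-sum of spaces $C[0,\alpha]$ with $\alpha$ countable, or fixes a copy of $C_0[0,\omega_1)$.

We also characterize the compact lines $L$ for which the dichotomy holds in $C(L)^*$: they are those for which each closed subspace of $\{(u,v)\in L^2:u<v\}$ is metrizable or contains a copy of $[0,\omega_1)$. For every compact line $L$, the Corson compact subsets of $C(L)^*$ are uniformly Eberlein compact.
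\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\noindent
The aim of this paper is to find out how far a dichotomy of Kania, Koszmider and Laustsen extends. They showed in \cite[Theorem~1.1]{KKL} that a weakly$^*$ compact subset of $C_0[0,\omega_1)^*$ which is not uniformly Eberlein compact contains a copy of $[0,\omega_1]$. From this they derived descriptions of the quotients of $C_0[0,\omega_1)$ and of the maximal ideal of its algebra of operators. Their argument uses the countability of the proper initial segments of $[0,\omega_1)$. We shall see that the conclusion holds for all ordinals and their countable products, and we shall determine exactly the compact lines for which it holds.

Operators on the spaces $C[0,\theta]$ were analysed by Alspach and Benyamini~\cite{AB} in their work on primariness; see \cite{AK} for recent factorization results in that direction. Kania and Laustsen~\cite{KL} continued \cite{KKL} by finding the second-largest proper ideal of operators on $C_0[0,\omega_1)$. Korpalski~\cite{Kor} has recently used points of uncountable character to distinguish spaces of continuous functions on products of compact lines.

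Two topological results are close in spirit to ours. Kalenda~\cite{Kal}, extending a theorem of Deville and Godefroy~\cite{DG}, proved that a continuous image of a Valdivia compact space is Corson compact or contains $[0,\omega_1]$. Bell and Marciszewski~\cite{BM} proved that polyadic spaces of countable tightness are uniformly Eberlein compact. Neither hypothesis passes to closed subspaces, whereas the dichotomy of \cite{KKL} concerns \emph{all} compact subsets of a dual space.

The following terminology is needed for our statements.
\begin{itemize}
\item A compact space is \emph{uniformly Eberlein compact} if it embeds in a Hilbert space with the weak topology. It is \emph{Corson compact} if it embeds in some $\mathbb{R}^\Gamma$ so that each point has only countably many non-zero coordinates.
\item A Banach space is \emph{Hilbert-generated} if some operator from a Hilbert space into it has dense range.
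\item An operator $T\colon X\to Y$ \emph{fixes a copy} of $Z$ if $TR$ is bounded below for some operator $R\colon Z\to X$.
\item A \emph{compact line} is a linearly ordered set with at least two points which is compact in the order topology.
\end{itemize}

After some preliminaries in Section~\ref{sec:prelim}, we prove the following theorem in Section~\ref{sec:top}.

\begin{theorem}[Dichotomy for ordinal intervals]\label{thm:ordinal}
Let $\theta$ be an ordinal, and let $K$ be a weakly$^*$ compact subset of $C[0,\theta]^*$. Precisely one of the following statements is true:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $K$ is uniformly Eberlein compact;
\item $K$ contains a copy of $[0,\omega_1]$ of the form
\[ \Bigl\{\rho+\sum_{n\in\Lambda}t_n\delta_{c_n(\xi)}:\xi\le\omega_1\Bigr\}, \]
where $\rho\in C[0,\theta]^*$, $\emptyset\ne\Lambda\subseteq\N$, the scalars $t_n$ are non-zero and absolutely summable, and the maps $c_n\colon[0,\omega_1]\to[0,\theta]$ are continuous and strictly increasing, with the intervals $[c_n(0),c_n(\omega_1)]$ pairwise disjoint.
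\end{enumerate}
\end{theorem}

For $\theta=\omega_1$, the set $\Lambda$ is a singleton and $c_n(\xi)=\xi$ on a club set. Identifying $C_0[0,\omega_1)^*$ with the measures of total mass zero on $[0,\omega_1]$, we recover \cite[Theorem~1.1]{KKL}.

Behind Theorem~\ref{thm:ordinal} lies a purely topological fact, in which $\omega_1$ plays no special role.

\begin{definition}\label{def:main}
A compact space is \emph{ordinal-generated} if it is a continuous image of a closed subspace of $[0,\theta]^\N$ for some ordinal $\theta$.

Let $\kappa$ be a regular uncountable cardinal. A compact space is \emph{$\kappa$-short} if it is a continuous image of a closed subspace of $\widetilde Y^\N$, where $\widetilde Y$ is the one-point compactification of a disjoint union $Y$ of intervals $[0,\alpha]$ with $\alpha<\kappa$.
\end{definition}

Countable products of compact ordinal intervals are ordinal-generated. So are countable products of scattered compact lines, because such lines are continuous images of compact ordinal intervals~\cite{Mor}.

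\begin{theorem}[General dichotomy]\label{thm:general}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S$ is ordinal-generated, then so is every weakly$^*$ compact subset of $C(S)^*$.
\item Let $K$ be ordinal-generated, and let $\kappa$ be a regular uncountable cardinal. Then $K$ is $\kappa$-short or contains a copy of $[0,\kappa]$, but not both.
\end{enumerate}
\end{theorem}

The $\omega_1$-short spaces are exactly the uniformly Eberlein compact ones (Lemma~\ref{lem:short}). Hence the dichotomy of \cite{KKL} holds in $C(S)^*$ for every ordinal-generated $S$, and we obtain a characterization.

\begin{corollary}\label{cor:char}
A compact space is uniformly Eberlein compact if and only if it is ordinal-generated and contains no copy of $[0,\omega_1]$.
\end{corollary}

Section~\ref{sec:op} is devoted to operators. The results of \cite{KKL} concern surjections defined on $C_0[0,\omega_1)$ and operators from this space into itself. Here the ordinal, the codomain and the operator are all arbitrary.

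\begin{theorem}[Dichotomy for operators]\label{thm:op}
Let $\kappa$ be a regular uncountable cardinal, $\theta$ an ordinal, $X$ a Banach space and $T\colon C[0,\theta]\to X$ an operator. Precisely one of the following statements is true:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $T$ factors through $\bigl(\bigoplus_{j\in J}C[0,\alpha_j]\bigr)_{c_0}$ for some family of ordinals $\alpha_j<\kappa$;
\item $T$ fixes a copy of $C_0[0,\kappa)$.
\end{enumerate}
If the unit ball of $X^*$ is ordinal-generated in the weak$^*$ topology, then \textup{(II)} holds if and only if the identity operator on $C_0[0,\kappa)$ factors through $T$.
\end{theorem}

By Theorem~\ref{thm:general}(i), the last sentence applies whenever $X$ is a subspace of a quotient of $C(S)$ with $S$ ordinal-generated. In particular, it applies if $T$ is surjective or if $X=C[0,\eta]$ for an ordinal~$\eta$. Taking $\kappa=\omega_1$, we obtain counterparts of \cite[Theorems~1.4 and~1.2]{KKL}.

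\begin{corollary}\label{cor:equiv}
For an operator $T\colon C[0,\theta]\to X$, the conditions below are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $b\le\theta$ of uncountable cofinality, $T^{**}\one_{[\alpha,b)}=0$ for all $\alpha$ in a club subset of $[0,b)$;
\item $T$ factors through a $c_0$-sum of spaces $C[0,\alpha]$ with $\alpha$ countable;
\item some Hilbert-generated subspace of $X$ contains the range of $T$;
\item some weakly compactly generated subspace of $X$ contains the range of $T$;
\item $T$ fixes no copy of $C_0[0,\omega_1)$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:quot}
A quotient of $C[0,\theta]$ is Hilbert-generated or contains a complemented copy of $C_0[0,\omega_1)$.
\end{corollary}

In Section~\ref{sec:lines} we drop the assumption of well-ordering. For a compact line $L$, set
\[ L^{[2]}=\{(u,v)\in L^2:u<v\}. \]

\begin{theorem}[Characterization for compact lines]\label{thm:lines}
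For a compact line $L$, the conditions below are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every weakly$^*$ compact subset of $C(L)^*$ is uniformly Eberlein compact or contains a copy of $[0,\omega_1]$;
\item the same is true of every weakly$^*$ compact subset of $\{\delta_u-\delta_v:u,v\in L\}$;
\item every closed subspace of $L^{[2]}$ is metrizable or contains a copy of $[0,\omega_1)$.
\end{enumerate}
\end{theorem}

One part of the dichotomy survives with no condition on the line.

\begin{theorem}\label{thm:corson}
For every compact line $L$, each weakly$^*$ compact subset of $C(L)^*$ which is Corson compact is uniformly Eberlein compact.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item All our results are theorems of ZFC. Example~\ref{ex:ladder} shows that $L^{[2]}$ cannot be replaced with $L$ in Theorem~\ref{thm:lines}(c), and that uncountable powers cannot be allowed in Definition~\ref{def:main}.
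\item We do not characterize all compact spaces $S$ for which the dichotomy holds in $C(S)^*$. Nor do we know whether every line satisfying Theorem~\ref{thm:lines}(c) is ordinal-generated.
\item Several tools are borrowed. The finite approximations in Lemma~\ref{lem:form} and the pressing-down argument in Lemma~\ref{lem:null} are adapted from \cite[Lemma~3.4]{KKL}. Proposition~\ref{prop:measures} is based on Sklar's copulas~\cite{Skl}, and Lemma~\ref{lem:lift} on Arhangel'ski\u{\i}'s free sequences~\cite{Arh}. Retractions induced by elementary submodels are used as in the work of Bandlow~\cite{Ban} and Kubi\'s~\cite{Kub}. The two kinds of gaps in Section~\ref{sec:lines} reflect the notion of capturing due to Ishiu and Moore~\cite{IM}, and the trees there are partition trees in the sense of~\cite{Tod}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection*{General conventions}
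The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$. Operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. Compact spaces are Hausdorff, and subsets of dual spaces carry the weak$^*$ topology. We regard elements of $C(S)^*$ as regular Borel measures and write $\Prob(S)$ for the probability measures. Measures on $[0,\theta]$ are purely atomic, so that $C[0,\theta]^{**}$ is the space of all bounded functions on $[0,\theta]$.

The letter $\kappa$ always denotes a regular uncountable cardinal. \emph{Club} means closed and unbounded; for clubs, stationary sets and the Pressing Down Lemma, see~\cite{Jech}. \emph{Increasing} and \emph{monotone} are meant in the weak sense.

We need two simple facts about a compact line $L$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The real-valued, increasing, continuous functions span a dense subspace of $C(L)$. Indeed, their span is a self-adjoint unital algebra which separates points.
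\item For $\mu\in C(L)^*$ and $\epsilon>0$, there is a finite subset of $L$ such that $|\mu|(I)<\epsilon$ for each interval $I$ which misses it. Indeed, cover $L$ by finitely many open intervals $V_u\ni u$ with $|\mu|(V_u\setminus\{u\})<\epsilon$, and take the points $u$ and the endpoints of the $V_u$.
\end{enumerate}

\subsection*{Elementary submodels}
A \emph{model} is an elementary submodel $N$ of $H(\chi)$, where $\chi$ is a fixed, sufficiently large regular cardinal; see~\cite{Dow}. An object definable from members of $N$ belongs to $N$. A non-empty member of $N$ meets $N$, and a countable member of $N$ is a subset of $N$. An increasing chain of models is \emph{continuous} if unions are taken at limit stages.

\subsection*{Uniform Eberlein compactness and short spaces}
Uniform Eberlein compactness clearly passes to closed subspaces and countable products, and it implies Corson compactness. We shall quote the following results.

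\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite{BRW}} Continuous images of uniformly Eberlein compact spaces are uniformly Eberlein compact. Every such space is a continuous image of a closed subspace of $\widetilde\Gamma^\N$ for some discrete space $\Gamma$.
\item \textup{\cite[Lemma~2.8 and Theorem~2.2]{KKL}} A $c_0$-sum of separable Banach spaces is Hilbert-generated. If $C(S)$ is Hilbert-generated, then $S$ is uniformly Eberlein compact.
\item \textup{\cite[Theorem~2.10]{KKL}} No weakly compactly generated Banach space contains a copy of $C_0[0,\omega_1)$.
\item \textup{\cite{EC}} A compact line which is Corson compact is metrizable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:short}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class of $\kappa$-short spaces is stable under closed subspaces, continuous images, countable products and one-point compactifications of disjoint unions.
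\item Every $\kappa$-short space is ordinal-generated.
\item A compact space is $\omega_1$-short if and only if it is uniformly Eberlein compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Only the last operation needs an argument. Let $K_j$ be an image of the closed set $F_j\subseteq\widetilde Y_j^\N$ for $j\in J$, and let $Y$ be the disjoint union of the discrete space $J$ and the spaces $Y_j$. Send $x\in F_j$ to $(j,x_1,x_2,\ldots)$ and $\infty$ to $(\infty,\infty,\ldots)$. This embeds the one-point compactification of $\bigsqcup_jF_j$ in $\widetilde Y^\N$, and that space maps onto the one-point compactification of $\bigsqcup_jK_j$.

(ii). Place the summands of $Y$ as disjoint clopen intervals in a sufficiently long interval $[0,\theta]$. Collapsing the remaining points to $\infty$ maps $[0,\theta]$ continuously onto $\widetilde Y$.

(iii). This follows from Theorem~\ref{thm:known}(i)--(ii), since for $\kappa=\omega_1$ the space $C_0(Y)$ is a $c_0$-sum of separable spaces.
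\end{proof}

\subsection*{Tightness}
Call a compact space $K$ \emph{$\kappa$-tight} if each point in the closure of a set $A\subseteq K$ is in the closure of a subset of $A$ of cardinality \emph{less than} $\kappa$. Thus $\omega_1$-tight means countably tight. Clearly $[0,\kappa]$ is not $\kappa$-tight.

\begin{lemma}\label{lem:tight}
Closed subspaces and continuous images of $\kappa$-tight compact spaces are $\kappa$-tight. The following spaces are $\kappa$-tight:
\begin{enumerate}[label=\textup{(\roman*)}]
\item compact subsets of $\K^\Gamma$ whose points have supports of cardinality less than $\kappa$;
\item $\kappa$-short spaces;
\item $B_{Z^*}$, where $Z=\bigl(\bigoplus_jC[0,\alpha_j]\bigr)_{c_0}$ and $\alpha_j<\kappa$ for each $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a continuous surjection $q$ between compact spaces we have $\overline A=q\bigl[\overline{q^{-1}[A]}\bigr]$, and the first statement follows.

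For (i), let $x\in\overline A$ and $\Gamma_0=\supp x$. Given $\Gamma_n\subseteq\Gamma$ of cardinality less than $\kappa$, choose $A_n\subseteq A$ of cardinality less than $\kappa$ such that $x|_{\Gamma_n}$ is in the closure of $\{y|_{\Gamma_n}:y\in A_n\}$. Let $\Gamma_{n+1}$ be the union of $\Gamma_n$ and the supports of the points of $A_n$. Then $x\in\overline{\bigcup_nA_n}$.

Both $\widetilde Y^\N$ and $B_{Z^*}$ can be represented as in (i), using the indicator functions of the closed initial segments of the summands as coordinates. This gives (ii) and (iii).
\end{proof}

\section{The proofs of Theorems~\ref{thm:ordinal} and~\ref{thm:general}}\label{sec:top}
\noindent
The proof has three steps. We first pass from measures to sequences of points. We then find a copy of $[0,\kappa]$ in the absence of $\kappa$-tightness, and finally show that $\kappa$-tightness implies $\kappa$-shortness.

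\begin{proposition}\label{prop:measures}
Let $L$ be a compact line, and let $\mathscr G$ be the class of continuous images of closed subspaces of $L^\N$. If $S\in\mathscr G$, then every compact subset of $C(S)^*$ belongs to $\mathscr G$.
\end{proposition}

\begin{proof}
The class $\mathscr G$ is stable under closed subspaces, continuous images and countable products, and it contains all compact metrizable spaces. A bounded subset of $C(S)^*$ lies in a continuous image of $([0,M]\times\Prob(S))^4$ for some $M>0$, and $\Prob(S)$ is a continuous image of a closed subspace of $\Prob(L^\N)$. So it suffices to prove that $\Prob(L^\N)\in\mathscr G$.

Let $W$ be the space of increasing maps $x\colon\mathbb Q\cap(0,1)\to L$, which is closed in a countable power of $L$. For $x\in W$ and $t\in[0,1]$, put $\hat x(t)=\inf\{x(r):r>t\}$. Let $\Pi$ be the compact metrizable space of probability measures on $[0,1]^\N$ all of whose one-dimensional marginals are Lebesgue measure. Define $\Psi\colon\Pi\times W^\N\to\Prob(L^\N)$ by
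\[ \bigl\langle f,\Psi(\gamma,(x_n))\bigr\rangle=\int f\bigl(\hat x_1(t_1),\hat x_2(t_2),\ldots\bigr)\,d\gamma(t). \]
By (L1), the products $f_1\otimes\cdots\otimes f_k$ of increasing continuous functions $f_n\colon L\to[0,1]$ span a dense subspace of $C(L^\N)$. In particular, the integrand is always a Borel function.

To prove that $\Psi$ is continuous, it is enough to consider such a product. The map $x\mapsto f_n\circ\hat x$ is continuous from $W$ to $L_1[0,1]$, because an increasing $[0,1]$-valued function is determined to within $O(1/m)$ in norm by the values at the points $j/m$. Moreover, for $[0,1]$-valued functions $g_n$, the integral $\int\prod_{n\le k}g_n(t_n)\,d\gamma(t)$ is $1$-Lipschitz in each $g_n\in L_1[0,1]$, and it is continuous in $\gamma\in\Pi$ when the $g_n$ are continuous. It is therefore jointly continuous, and so is $\Psi$.

The range of $\Psi$ is compact, so it remains to see that it contains each finitely supported measure $\mu=\sum_jp_j\delta_{z^j}$, where $p_j>0$. For each $n$, divide $[0,1)$ into right-open intervals $I_{n,j}$ of length $p_j$, arranged so that the function equal to $z^j_n$ on $I_{n,j}$ is increasing. Let $x_n\in W$ be its restriction to the rationals. If $\gamma_{n,j}$ is normalized Lebesgue measure on $I_{n,j}$, then $\gamma=\sum_jp_j\bigotimes_n\gamma_{n,j}$ belongs to $\Pi$, and $\Psi(\gamma,(x_n))=\mu$.
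\end{proof}

We state the second step in the generality needed in Section~\ref{sec:lines}. Its hypothesis holds for $L=[0,\theta]$, because each $\kappa$-sequence of ordinals has a constant or strictly increasing subsequence of length $\kappa$.

\begin{lemma}\label{lem:lift}
Let $L$ be a compact line in which each $\kappa$-sequence has a subsequence of length $\kappa$ that is monotone or lies in a compact metrizable set. Let $F\subseteq L^\N$ be closed, and let $q\colon F\to K$ be a continuous surjection onto a compact space which is not $\kappa$-tight. Then there is a continuous map $c\colon[0,\kappa]\to F$ such that $q\circ c$ is injective.
\end{lemma}

\begin{proof}
Take $A\subseteq K$ and $p\in\overline A\setminus B$, where $B$ is the union of the closures of the subsets of $A$ of cardinality less than $\kappa$. As $\kappa$ is regular, $B$ contains the closure of each of its own subsets of that size. For $\xi<\kappa$, we can therefore choose recursively a closed neighbourhood $U_\xi$ of $p$ which misses $\overline{\{p_\eta:\eta<\xi\}}$, and a point $p_\xi\in B\cap\bigcap_{\eta\le\xi}U_\eta$. (To find $p_\xi$, pick a point of $B$ in each finite intersection and use compactness.) Then
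\begin{equation}\label{eq:free}
\overline{\{p_\eta:\eta<\xi\}}\cap\overline{\{p_\eta:\eta\ge\xi\}}=\emptyset\qquad(\xi<\kappa).
\end{equation}

Take $x^\xi\in F$ with $q(x^\xi)=p_\xi$. We can choose unbounded subsets $A_1\supseteq A_2\supseteq\cdots$ of $[0,\kappa)$ such that, for each $n$, one of the following holds:
\begin{itemize}
\item $(x^\xi_n)_{\xi\in A_n}$ is monotone;
\item $\{x^\xi_n:\xi\in A_n\}$ lies in a compact metric subspace of $L$, and $\{x^\xi_n:\xi\in A_k\}$ has diameter at most $1/k$ for $k\ge n$.
\end{itemize}
In the second case, the closures of these sets shrink to a point $y_n$.

Let $D$ be the set of non-zero $\beta\le\kappa$ such that $\sup(A_k\cap[0,\beta))=\beta$ for every $k$; it is homeomorphic to $[0,\kappa]$. For $\beta\in D$, let $c(\beta)_n$ be the limit of $x^\xi_n$ as $\xi\in A_n$ increases to $\beta$ in the first case, and let $c(\beta)_n=y_n$ in the second. Then $c$ is continuous on $D$, and $c(\beta)\in\overline{\{x^\xi:\gamma\le\xi<\beta\}}$ for every $\gamma<\beta$. Hence $c(\beta)\in F$, and $q\circ c$ is injective by~\eqref{eq:free}.
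\end{proof}

The third step rests on the following lemma.

\begin{lemma}\label{lem:key}
Let $F\subseteq[0,\theta]^\N$ be closed, and let $q\colon F\to K$ be a continuous surjection onto a $\kappa$-tight compact space. Let $N$ be a model such that $\kappa,\theta,F,q\in N$ and $N\cap\kappa$ is an ordinal. Put $A=N\cap[0,\theta]$ and $r(\alpha)=\min(A\cap[\alpha,\theta])$, and let $r$ act on sequences coordinatewise. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $r[F]\subseteq F$;
\item $q(rx)=q(x)$ whenever $x\in F$ has all its coordinates in $\overline A$;
\item $q\circ r$ is continuous on $F$, and its range is a continuous image of a closed subspace of $[0,\theta']^\N$ for some ordinal $\theta'$ with $|\theta'|\le|N|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x|k$ for the first $k$ coordinates of $x$. Let $x\in F$ and $y=rx$, and note that $y|k\in N$ for each $k$.

(i). If $y\notin F$, then $y|k$ lies outside the closed set $\{u|k:u\in F\}\in N$ for some $k$. By elementarity, this set misses a box $\prod_{n\le k}(a_n,y_n]$ with $a_n\in A$ and $a_n<y_n$ (use the factor $\{0\}$ if $y_n=0$). The definition of $r$ gives $a_n<x_n\le y_n$, so $x|k$ is in the box. This is a contradiction.

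(ii). Fix $k$, and let $E_k=\{(u|k,v|k):u,v\in F,\ q(u)=q(v)\}$. This is a closed set which belongs to $N$. By compactness, it suffices to prove that $(x|k,y|k)\in E_k$.

Let $J=\{n\le k:x_n\notin A\}$. For $n\in J$ we have $x_n=\sup(A\cap[0,y_n))<y_n$. The cofinality of $y_n$ is at least $\kappa$: otherwise it would be a member, and hence a subset, of $N\cap\kappa$, and $A$ would be cofinal in $[0,y_n)$. Order the set
\[ P=\prod_{n\in J}[0,y_n)\times\prod_{n\le k,\ n\notin J}\{y_n\}\in N \]
coordinatewise. Every subset of $P$ of cardinality less than $\kappa$ has an upper bound in $P$. For $p\in P$, let
\[ B_p=\{u\in F:u|k\in P,\ u|k\ge p\}. \]
Then $B_p$ contains the closure of each of its subsets of cardinality less than $\kappa$. Since $K$ is $\kappa$-tight, $q[B_p]$ is closed.

We have $x\in B_p$ for $p\in P\cap N$, so by elementarity $B_p\ne\emptyset$ for every $p\in P$. Take $v\in\bigcap_{p\in P}\overline{B_p}$. Then $v|k=y|k$, and $q(v)\in q[B_p]$ for every $p\in P$. Thus, for each $p\in P$, there is $p'\in P$ with $p'\ge p$ and $(p',y|k)\in E_k$. If $p\in N$, we may take $p'\in N$, and then $p\le p'\le x|k$. Since $x|k$ is the supremum of the directed set $P\cap N$ and $E_k$ is closed, $(x|k,y|k)\in E_k$.

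(iii). Let $\pi(\alpha)$ be the order type of $A\cap[0,\alpha)$, and let $\theta'=\pi(\theta)$. The map $\pi\colon[0,\theta]\to[0,\theta']$ is continuous, and $\pi(\alpha)=\pi(\beta)$ if and only if $r(\alpha)=r(\beta)$. Let $\pi$ act coordinatewise, and put $F'=F\cap(\overline A)^\N$. By (i), $\pi[F']=\pi[F]$. By (ii), $q|_{F'}=q'\circ\pi|_{F'}$ for some map $q'\colon\pi[F]\to K$, which is continuous because $F'$ is compact. Now $q\circ r=q'\circ\pi$ on $F$.
\end{proof}

\begin{proposition}\label{prop:short}
Every $\kappa$-tight, ordinal-generated space is $\kappa$-short.
\end{proposition}

\begin{proof}
Let $q\colon F\to K$ be a continuous surjection, where $F\subseteq[0,\theta]^\N$ is closed and $K$ is $\kappa$-tight. We use induction on $\lambda=|\theta|$. The case $\lambda<\kappa$ is trivial, so let $\lambda\ge\kappa$.

Take a continuous chain $(N_\xi)_{\xi<\lambda}$ of models as in Lemma~\ref{lem:key}, each of cardinality less than $\lambda$, such that the sets $A_\xi=N_\xi\cap[0,\theta]$ cover $[0,\theta]$ and satisfy $\overline{A_\xi}\subseteq A_{\xi+1}$. (If $\lambda>\kappa$, let $N_0$ include $\kappa$ as a subset; if $\lambda=\kappa$, use the regularity of $\kappa$.) Let $r_\xi$ be the map associated with $N_\xi$, and put $g_\xi=q\circ r_\xi$. By Lemma~\ref{lem:key}(iii) and the induction hypothesis, $g_\xi$ is continuous and $K_\xi=g_\xi[F]$ is $\kappa$-short.

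For $b\in A_\xi$, set
\[ s_\xi(b)=\sup(A_\xi\cap[0,b))\qquad\text{and}\qquad I_{\xi,b}=(s_\xi(b),s_{\xi+1}(b)]. \]
Let $\Omega$ be the set of pairs $(\xi,b)$ for which the clopen interval $I_{\xi,b}$ is non-empty. For fixed $\xi$, these intervals are pairwise disjoint.

Suppose that $\xi<\eta$ and that $I_{\xi,b}$ meets $I_{\eta,b'}$. Both $s_\xi(b)$ and $s_{\xi+1}(b)$ lie in $\overline{A_\eta}$, which misses $(s_\eta(b'),b')$. Hence $s_\xi(b)\le s_\eta(b')$ and $b'\le s_{\xi+1}(b)\le b$, so that $I_{\eta,b'}\subseteq I_{\xi,b}$. Moreover $b'<b$, for otherwise $s_\eta(b')=b'$ and $I_{\eta,b'}$ would be empty.

As the ordinals are well ordered, it follows that the number
\[ d(\eta,b')=\bigl|\{(\xi,b)\in\Omega:\xi<\eta,\ I_{\eta,b'}\subseteq I_{\xi,b}\}\bigr| \]
is finite for each $(\eta,b')\in\Omega$. Distinct pairs with the same value of $d$ have disjoint intervals.

For $m\ge0$, let $H_m$ be the one-point compactification of the disjoint union of copies of $K_{\xi+1}$, one for each $(\xi,b)\in\Omega$ with $d(\xi,b)=m$. For $n\in\N$, define $h_{m,n}\colon F\to H_m$ as follows. If $x_n\in I_{\xi,b}$ for such a pair, let $h_{m,n}(x)$ be the point $g_{\xi+1}(x)$ of the corresponding copy. Otherwise let $h_{m,n}(x)=\infty$. This map is continuous because the intervals involved are clopen and disjoint. By Lemma~\ref{lem:short}, the map $h=(g_0,(h_{m,n})_{m,n})$ has $\kappa$-short range.

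It remains to show that $h(x)=h(x')$ implies $q(x)=q(x')$, for then $K$ is a continuous image of $h[F]$. We prove by induction on $\xi\le\lambda$ that $g_\xi(x)=g_\xi(x')$, where $g_\lambda=q$. This is given for $\xi=0$. At a limit ordinal $\eta\le\lambda$, each coordinate of $r_\xi x$ is eventually constant as $\xi$ increases to $\eta$, and $g_\eta(x)=\lim_\xi g_\xi(x)$. The same holds for $x'$, which settles the limit step.

Consider the step from $\xi$ to $\xi+1$. If some coordinate of $x$ or $x'$ lies in an interval $I_{\xi,b}$, then $g_{\xi+1}(x)=g_{\xi+1}(x')$ by the definition of $h$. Otherwise we claim that
\[ r_{\xi+1}(x_n)\in\overline{A_\xi}\qquad(n\in\N). \]
Let $b=r_\xi(x_n)$. The claim is clear if $r_{\xi+1}(x_n)=b$. If $r_{\xi+1}(x_n)<b$, then $s_\xi(b)\le x_n\le s_{\xi+1}(b)$. Since $x_n\notin I_{\xi,b}$, we get $x_n=s_\xi(b)\in\overline{A_\xi}\subseteq A_{\xi+1}$, and so $r_{\xi+1}(x_n)=x_n\in\overline{A_\xi}$. Lemma~\ref{lem:key} now gives
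\[ g_{\xi+1}(x)=q(r_{\xi+1}x)=q(r_\xi r_{\xi+1}x)=g_\xi(x). \]
The same argument applies to $x'$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:char}]
Part (i) is a case of Proposition~\ref{prop:measures}. In (ii), $K$ is $\kappa$-short by Proposition~\ref{prop:short} if it is $\kappa$-tight, and it contains $[0,\kappa]$ by Lemma~\ref{lem:lift} if it is not. The two conclusions are incompatible by Lemma~\ref{lem:tight}. The corollary follows from Lemma~\ref{lem:short}.
\end{proof}

Finally, we show that every copy of $[0,\kappa]$ in $C[0,\theta]^*$ has a standard form on a club set.

\begin{lemma}\label{lem:form}
Let $h\colon[0,\kappa]\to C[0,\theta]^*$ be a continuous injection. There is a continuous, strictly increasing map $\psi\colon[0,\kappa]\to[0,\kappa]$ such that
\[ h(\psi(\xi))=\rho+\sum_{n\in\Lambda}t_n\delta_{c_n(\xi)}\qquad(\xi\le\kappa), \]
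where $\rho$, $\Lambda$, $t_n$ and $c_n$ are as in Theorem~\textup{\ref{thm:ordinal}(II)} with $\kappa$ in place of $\omega_1$, and $|\rho|\bigl([c_n(0),c_n(\kappa))\bigr)=0$ for each $n\in\Lambda$.
\end{lemma}

\begin{proof}
Fix $k\in\N$. Approximate each $h(\xi)$ to within $1/k$ in norm by a finite sum $\sum_jw_j\delta_{a_j(\xi)}$ with coefficients in a fixed countable dense subset of $\K$. On some unbounded set $A_k\subseteq[0,\kappa)$, the number of terms and the coefficients do not depend on $\xi$, and each $a_j$ is constant or strictly increasing. For a limit point $\beta\le\kappa$ of $A_k$, put $c_j(\beta)=\sup\{a_j(\xi):\xi\in A_k,\ \xi<\beta\}$. The norm is weakly$^*$ lower semicontinuous, so
\[ \Bigl\|h(\beta)-\sum_jw_j\delta_{c_j(\beta)}\Bigr\|\le\frac1k. \]

Doing this for all $k$, we obtain a club $D\subseteq[0,\kappa)$ and a countable set $\mathscr F$ of continuous functions on $D\cup\{\kappa\}$, each constant or strictly increasing. Two strictly increasing members with the same value at $\kappa$ agree on a club. After shrinking $D$, we may therefore suppose that distinct non-constant members have distinct values at $\kappa$. Discarding an initial segment of $D$, we may also suppose that, for each non-constant $c\in\mathscr F$, the interval $[c(\min D),c(\kappa))$ contains no point $c'(\kappa)$ with $c'\in\mathscr F$.

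For $\beta\in D$, the points $c(\beta)$, $c\in\mathscr F$, are now distinct. Hence the coefficient vectors of our approximations form a Cauchy sequence in $\ell_1(\mathscr F)$. If $w$ is its limit, then $h(\beta)=\sum_{c\in\mathscr F}w(c)\delta_{c(\beta)}$ for $\beta\in D\cup\{\kappa\}$. Let $\psi$ enumerate $D\cup\{\kappa\}$, and collect the constant terms into $\rho$. Since $h$ is injective, some non-constant $c$ has $w(c)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
Combine Theorem~\ref{thm:general} for $\kappa=\omega_1$ with Lemmas~\ref{lem:short}(iii) and~\ref{lem:form}.
\end{proof}

\section{Operator theory on $C[0,\theta]$}\label{sec:op}
\noindent
We first record how tightness forces measures to cancel. The lemma will be used again for general compact lines.

\begin{lemma}\label{lem:null}
Let $L$ be a compact line, and let $K\subseteq C(L)^*$ be compact and $\kappa$-tight. Let $\lambda\ge\kappa$ be a regular cardinal, let $c\colon[0,\lambda]\to L$ be continuous and strictly increasing, and put $b=c(\lambda)$. Then there are arbitrarily large $\xi<\lambda$ such that $\mu([c(\xi),b))=0$ for every $\mu\in K$.
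\end{lemma}

\begin{proof}
Suppose not. For each sufficiently large limit ordinal $\xi<\lambda$, take $\mu_\xi\in K$ with $\mu_\xi([c(\xi),b))\ne0$. Note that $|\mu_\xi|([c(\zeta),c(\xi)))\to0$ as $\zeta$ increases to $\xi$. By the Pressing Down Lemma, there are $\epsilon>0$, $\zeta<\lambda$ and a stationary set $S$ of limit ordinals above $\zeta$ such that
\[ \bigl|\mu_\xi([c(\xi),b))\bigr|>3\epsilon\quad\text{and}\quad|\mu_\xi|([c(\zeta),c(\xi)))<\epsilon\qquad(\xi\in S). \]
For $\zeta<\eta<\lambda$, choose a continuous function $f_\eta\colon L\to[0,1]$ which equals $1$ on $[c(\zeta+1),c(\eta)]$ and vanishes outside $(c(\zeta),c(\eta+1))$. Let $\nu$ be a cluster point of the net $(\mu_\xi)_{\xi\in S}$. We have $|\langle f_\eta,\mu_\xi\rangle|<\epsilon$ when $\xi>\eta$, so $|\langle f_\eta,\nu\rangle|\le\epsilon$ for every $\eta$.

By tightness, $\nu\in\overline{\{\mu_\xi:\xi\in S_0\}}$ for some $S_0\subseteq S$ of cardinality less than $\lambda$. Since $\lambda$ is regular and uncountable, there is $\eta>\sup S_0$ such that $|\mu_\xi|([c(\eta),b))=0$ for all $\xi\in S_0$. Then $|\langle f_\eta,\mu_\xi\rangle|>2\epsilon$ for $\xi\in S_0$, and hence $|\langle f_\eta,\nu\rangle|\ge2\epsilon$. This is a contradiction.
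\end{proof}

\begin{lemma}\label{lem:factor}
Let $T\colon C[0,\theta]\to X$ be an operator. Suppose that
\[ Z_b=\{\alpha<b:T^{**}\one_{[\alpha,b)}=0\} \]
is unbounded in $[0,b)$ for each $b\le\theta$ of cofinality at least $\kappa$. Then each of these sets is a club, and $T$ satisfies statement \textup{(I)} of Theorem~\textup{\ref{thm:op}}.
\end{lemma}

\begin{proof}
For $B\subseteq[0,\theta]$, put $m(B)=T^{**}\one_B\in X^{**}$, and call $B$ \emph{null} if $m(B)=0$. As measures on $[0,\theta]$ are atomic, every disjoint union of null sets is null, and the map $\alpha\mapsto e_\alpha=m([0,\alpha))$ is weakly$^*$ continuous on $[0,\theta+1]$. In particular, $Z_b$ is closed in $[0,b)$.

We have $e_\alpha\in X$ if $\alpha$ is zero or a successor. Also $e_b\in X$ if $b$ has cofinality at least $\kappa$, because distinct $\alpha_1,\ldots,\alpha_n\in Z_b$ satisfy
\[ \Bigl\|\frac1n\sum_{i=1}^ne_{\alpha_i+1}-e_b\Bigr\|=\frac1n\bigl\|m(\{\alpha_1,\ldots,\alpha_n\})\bigr\|\le\frac{\|T\|}n. \]

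We claim that, whenever $\alpha\le\beta\le\theta+1$ and $e_\alpha\in X$, the interval $[\alpha,\beta)$ can be partitioned into a possibly empty set $B_0$, the \emph{root}, and a family of non-empty null sets so that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each piece has cardinality less than $\kappa$;
\item $m(B\cap[0,\gamma])\in X$ for each piece $B$ and each $\gamma<\beta$;
\item for each $\gamma$, only finitely many pieces meet both $[0,\gamma]$ and $(\gamma,\theta]$.
\end{enumerate}
Note that then $m(B_0)=e_\beta-e_\alpha$, and that a null piece satisfies (2) for all $\gamma$. We prove the claim by induction on $\beta$, the case $\beta=\alpha$ being trivial.

If $\beta=\beta'+1$, take a partition of $[\alpha,\beta')$ and add $\beta'$ to its root. The only new instance of (2) is $m(B_0)=e_\beta-e_\alpha\in X$.

Suppose that $\beta$ is a limit ordinal of cofinality less than $\kappa$. Take a continuous, strictly increasing sequence $(\beta_i)$ of length less than $\kappa$ which starts at $\alpha$ and is cofinal in $[\alpha,\beta)$. Partition each interval $[\beta_i+1,\beta_{i+1})$, with root $B_0^i$, say. Keep all the other pieces, and let $B_0=\bigcup_i(\{\beta_i\}\cup B_0^i)$. For $\beta_i\le\gamma<\beta_{i+1}$ we have
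\[ m(B_0\cap[0,\gamma])=e_{\beta_i+1}-e_\alpha+m(B_0^i\cap[0,\gamma])\in X. \]
Conditions (1) and (3) are clear.

Suppose finally that $\beta$ has cofinality at least $\kappa$. Let $(\beta_i)$ be the increasing enumeration of $Z_\beta\cap[\alpha,\beta)$, so that $e_{\beta_i}=e_\beta\in X$ for every $i$. Partition $[\alpha,\beta_0)$ and each $[\beta_i,\beta_{i+1})$. The roots of the latter intervals are null, so we keep the non-empty ones as null pieces. The root $B_0$ of $[\alpha,\beta_0)$ serves as the new root; it satisfies (2) because $m(B_0)=e_{\beta_0}-e_\alpha\in X$. This proves the claim.

Apply the claim to $[0,\theta+1)$. For each piece $B$, the closure $\overline B$ is homeomorphic to an interval $[0,\alpha_B]$ with $\alpha_B<\kappa$. Let $Z=\bigl(\bigoplus_BC(\overline B)\bigr)_{c_0}$. For $f\in C[0,\theta]$, put
\[ (Uf)_{B_0}=f|_{\overline{B_0}}\qquad\text{and}\qquad(Uf)_B=f|_{\overline B}-f(\min B)\quad(B\ne B_0). \]
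The functions $\one_{[0,\gamma]}$ span a dense subspace of $C[0,\theta]$, so (3) shows that $U$ is an operator into $Z$ of norm at most $2$. Next define $V\colon Z\to X^{**}$ by
\[ V\bigl((f_B)_B\bigr)=T^{**}\Bigl(\sum_Bf_B\one_B\Bigr). \]
Then $\|V\|\le\|T\|$ because the pieces are disjoint, and $V$ takes its values in $X$ by (2). Since each piece other than $B_0$ is null, $VU=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Let $K=T^*[B_{X^*}]$. If $K$ is $\kappa$-tight, then (I) follows from Lemmas~\ref{lem:null} and~\ref{lem:factor}.

Suppose that $K$ is not $\kappa$-tight. By Proposition~\ref{prop:measures} and Lemmas~\ref{lem:lift} and~\ref{lem:form}, it contains measures $\mu_\xi=\rho+\sum_nt_n\delta_{c_n(\xi)}$, $\xi\le\kappa$, as in Lemma~\ref{lem:form}. Fix $n\in\Lambda$. For $g\in C_0[1,\kappa)$, define
\[ (Rg)(\alpha)=\begin{cases}g\bigl(\min\{\xi:c_n(\xi)\ge\alpha\}\bigr)&\text{if }c_n(0)<\alpha<c_n(\kappa),\\0&\text{otherwise.}\end{cases} \]
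Then $R$ is a linear isometry of $C_0[1,\kappa)\cong C_0[0,\kappa)$ into $C[0,\theta]$, and
\begin{equation}\label{eq:R}
\langle Rg,\mu_\xi\rangle=t_ng(\xi)\quad(1\le\xi<\kappa),\qquad\langle Rg,\mu_\kappa\rangle=0.
\end{equation}
Hence $\|TRg\|\ge|t_n|\,\|g\|$, which proves (II).

If (I) holds, then $K$ is $\kappa$-tight by Lemma~\ref{lem:tight}(iii). If (II) holds, then a continuous image of $K$ contains a ball of $C_0[0,\kappa)^*$, and hence a copy of $[0,\kappa]$, so that $K$ is not $\kappa$-tight. The two statements therefore exclude each other.

Finally, suppose that (II) holds and that $B_{X^*}=q[F]$, where $q$ is continuous and $F$ is closed in a countable power of a compact ordinal interval. Apply Lemma~\ref{lem:lift} to $T^*\circ q$, and then apply Lemma~\ref{lem:form}. This shows that we may take $\mu_\xi=T^*x^*_\xi$ above, where $\xi\mapsto x^*_\xi$ is a continuous map from $[0,\kappa]$ into $B_{X^*}$. The formula $(Qx)(\xi)=t_n^{-1}\langle x,x^*_\xi-x^*_\kappa\rangle$ defines an operator $Q\colon X\to C_0[1,\kappa)$, and $QTR$ is the identity by~\eqref{eq:R}. The converse implication is trivial.
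\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Lemma~\ref{lem:factor} shows that (a) implies (b). Theorem~\ref{thm:known}(ii) shows that (b) implies (c), which clearly implies (d), and (d) implies (e) by Theorem~\ref{thm:known}(iii). If (e) holds, then $T^*[B_{X^*}]$ is countably tight by the previous proof, and (a) follows from Lemmas~\ref{lem:null} and~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quot}]
Let $T\colon C[0,\theta]\to X$ be surjective. Then $T^*$ embeds $B_{X^*}$ in $C[0,\theta]^*$, so $B_{X^*}$ is ordinal-generated. By Theorem~\ref{thm:op}, either $X$ is a quotient of a $c_0$-sum of separable spaces, and thus Hilbert-generated, or the identity on $C_0[0,\omega_1)$ factors through $X$.
\end{proof}

\section{Compact lines}\label{sec:lines}
\noindent
Throughout this section, $L$ is a compact line. We identify $(u,v)\in L^{[2]}$ with the closed interval $[u,v]$. By a \emph{tree of intervals} we mean a set $\mathscr A\subseteq L^{[2]}$ such that:
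\begin{itemize}
\item any two members of $\mathscr A$ are nested or have at most one point in common;
\item each non-empty chain in $\mathscr A$ is well ordered by reverse inclusion, and its intersection belongs to $\mathscr A$ unless it is a singleton.
\end{itemize}

\begin{lemma}\label{lem:tree}
Suppose that $L$ satisfies condition \textup{(c)} of Theorem~\textup{\ref{thm:lines}}. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each tree of intervals with no uncountable chain can be partitioned into countable, relatively open sets;
\item $L$ satisfies the hypothesis of Lemma~\textup{\ref{lem:lift}} for $\kappa=\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $\mathscr A$ be such a tree. Each point of $L^{[2]}$ has a neighbourhood consisting of intervals which all contain the same two points, and this neighbourhood meets $\mathscr A$ in a chain. The closure of a well-ordered chain is obtained by adding the intersections of its subchains. Consequently $\mathscr A$ is closed in $L^{[2]}$ and locally countable, and its antichains are closed and discrete.

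A copy of $[0,\omega_1)$ in $\mathscr A$ would be countably compact, so it would contain no infinite antichain. By the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$, it would then contain an uncountable chain. Thus $\mathscr A$ is metrizable by (c). A locally separable metrizable space is a disjoint union of separable open sets, and here these are countable.

(ii). Let $Z$ be the closure of the set of terms of an $\omega_1$-sequence. If $Z$ is not first countable, then one of its points has uncountable cofinality from one side, and we can recursively select a strictly monotone subsequence of length $\omega_1$.

If $Z$ is first countable, then its countably compact subspaces are closed, so it contains no copy of $[0,\omega_1)$. Both $Z\setminus\{\max L\}$ and $Z\setminus\{\min L\}$ are homeomorphic to closed subspaces of $L^{[2]}$, so they are metrizable. Hence $Z$ is compact and locally metrizable, and therefore metrizable.
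\end{proof}

For the next four lemmas, fix a compact, countably tight set $K\subseteq C(L)^*$ and a model $N$ with $L,K\in N$, and put $K_N=\overline{K\cap N}$. A \emph{gap} is a maximal convex subset of $L\setminus N$ with at least two points. Each statement about left endpoints has a mirror image, which we use without comment.

\begin{lemma}\label{lem:gaps}
Let $C$ be a gap, and let $a=\inf C$ and $b=\sup C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\in C$, then $N\cap(\leftarrow,a)$ has supremum $a$. If $a\notin C$, then $a\in N$. At least one of $a$ and $b$ lies in $C$.
\item Each $f\in C(L)\cap N$ is constant on $C$.
\item $|\mu|(C)=0$ for $\mu\in K\cap N$, and $|\nu|((a,b))=0$ for $\nu\in K_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The endpoints of $L$ lie in $N$, as do the immediate neighbours of any point of $L\cap N$. The first two assertions follow from this and the maximality of $C$. If $a,b\in N$, then $C=(a,b)$ would be a non-empty member of $N$ which misses $N$.

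(ii). By (L1) and elementarity, we may suppose that $f$ is real-valued and increasing. If $u,v\in C$ and $f(u)<t<f(v)$ with $t$ rational, then $\min\{w:f(w)\ge t\}\in N\cap C$, which is impossible.

(iii). For $\mu\in N$ and rational $\epsilon>0$, the finite set in (L2) may be taken in $N$. This proves the first assertion. The second follows because vanishing on an open set is a weakly$^*$ closed condition.
\end{proof}

Our aim is to show that the measures in $K_N$ have no mass at the endpoints which belong to a gap.

\begin{lemma}\label{lem:average}
Let $C$ be a gap with least element $a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Z=\{w<a:\mu([w,a))=0\text{ for all }\mu\in K\cap N\}$ is cofinal in $(\leftarrow,a)$, then $\nu(\{a\})=0$ for each $\nu\in K_N$.
\item If $b=\sup C\notin C$, then $\mu(C)=0$ for $\mu\in K$, and $|\nu|(C)=0$ for $\nu\in K_N$.
\end{enumerate}
\end{lemma}

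\begin{proof}
(i). Fix $\nu\in K_N$, $v\in C\setminus\{a\}$, $\epsilon>0$ and $m\in\N$, and let $M=\sup_{\mu\in K}\|\mu\|$. Choose $w_0<\cdots<w_m$ in $Z$ with $|\nu|((w_0,a))<\epsilon$. Take continuous functions $f_i\colon L\to[0,1]$ which equal $1$ on $[w_i,a]$ and vanish outside $(w_{i-1},v)$, and put $f=\frac1m\sum_{i=1}^mf_i$.

For $\mu\in K\cap N$, we have $|\langle f_i,\mu\rangle|\le|\mu|((w_{i-1},w_i))$, and therefore $|\langle f,\mu\rangle|\le M/m$. The last estimate passes to $\nu$. Since $|\langle f,\nu\rangle-\nu(\{a\})|<\epsilon$, we obtain $|\nu(\{a\})|<\epsilon+M/m$.

(ii). Here $b\in N$. The set $(\leftarrow,b)$ has uncountable cofinality, for otherwise $N$ would be cofinal in it. By Lemma~\ref{lem:null}, the set
\[ W=\{w<b:\mu([w,b))=0\text{ for all }\mu\in K\}\in N \]
is cofinal in $(\leftarrow,b)$. By elementarity, $W\cap N$ is cofinal in $(\leftarrow,a)$. Letting $w\in W\cap N$ increase to $a$, we see that $\mu(C)=0$ for $\mu\in K$. It follows that $W\cap N\subseteq Z$, so (i) applies.
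\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $K$ is Corson compact or that $L$ satisfies condition \textup{(c)} of Theorem~\textup{\ref{thm:lines}}. Then $|\nu|(C)=0$ for each $\nu\in K_N$ and each gap $C$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:gaps} and~\ref{lem:average} and symmetry, it suffices to consider a gap $C=[a,b]$ and show that $\nu(\{a\})=0$.

\emph{Case 1: $K$ is Corson compact.} Take a family $\Gamma\in N$ of real-valued continuous functions on $K$ which separates points, and for which $\supp\mu=\{\gamma\in\Gamma:\gamma(\mu)\ne0\}$ is countable for each $\mu\in K$. Each $\gamma\in\Gamma\setminus N$ vanishes on $K\cap N$, so $\supp\nu\subseteq N$.

Let $\epsilon>0$ be rational, and choose $u\in N$ with $u<a$ and $|\nu|((u,a))<\epsilon$. Take a continuous function $f\colon L\to[0,1]$ which equals $1$ on $(\leftarrow,a]$ and $0$ on $[b,\rightarrow)$. The function $\mu\mapsto\langle f,\mu\rangle$ on $K$ is uniformly within $\epsilon$ of a polynomial in members of $\Gamma$ whose coefficients have rational real and imaginary parts. Replacing the variables outside $N$ by zero, we obtain $g\in C(K)\cap N$ such that
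\begin{equation}\label{eq:corson}
|\langle f,\mu\rangle-g(\mu)|<\epsilon\qquad(\mu\in K,\ \supp\mu\subseteq N).
\end{equation}

Let $V$ be the set of $v\in L$ with the following property. For each countable $\Delta\subseteq\Gamma$, there is a continuous function $f'\colon L\to[0,1]$, equal to $1$ on $(\leftarrow,u]$ and $0$ on $[v,\rightarrow)$, such that $|\langle f',\mu\rangle-g(\mu)|<\epsilon$ whenever $\mu\in K$ and $\supp\mu\subseteq\Delta$. Then $V\in N$. Every $v\in N$ with $v>b$ lies in $V$: by elementarity, we need only consider $\Delta\in N$, and then $f'=f$ works by~\eqref{eq:corson}. Thus $\inf V\le b$. As $\inf V\in N$, we conclude that $V$ contains some $v<a$.

Take $f'$ for this $v$ and $\Delta=\supp\nu$. Then $|\langle f-f',\nu\rangle|<2\epsilon$. The function $f-f'$ is bounded by $1$, equals $1$ at $a$, and vanishes outside $(u,b)$. Hence $|\nu(\{a\})|<3\epsilon$, as required.

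\emph{Case 2: $L$ satisfies \textup{(c)}.} Construct a tree of intervals $\mathscr T\in N$ as follows. Start with $L$; split each member $[u,v]$ having at least three points into $[u,w]$ and $[w,v]$ for some $w\in(u,v)$; and at limit stages take those intersections of branches which are not singletons. Let $\mathscr C$ be the chain of members of $\mathscr T\cap N$ which contain $C$. The splitting point of a member of $\mathscr C$ lies in $N$, and hence outside $C$, so $\mathscr C$ has no smallest member.

We claim that $\bigcap\mathscr C=C$. If not, then by symmetry we may suppose that $\bigcap\mathscr C$ contains some $w\in N$ with $w<a$. For $w'\in N\cap(w,a)$, let $J(w')\in N$ be the smallest member of $\mathscr T$ containing $[w,w']$. It is contained in every member of $\mathscr C$, so it does not belong to $\mathscr C$, and therefore $\max J(w')<a$. The intervals $J(w')$ thus form a chain with no largest member. This is impossible in a tree of intervals, and the claim follows.

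Suppose that $\nu(\{a\})\ne0$. By Lemma~\ref{lem:average}(i), there is $J_0\in\mathscr C$ such that, for each $u\in J_0$ with $u<a$, some $\mu\in K\cap N$ satisfies $\mu([u,a))\ne0$.

For $J,J'\in\mathscr T$, write $J\ll J'$ if $J'\subseteq J$ and some $\mu\in K$ satisfies
\[ \mu([\min J,w))\ne0\qquad\text{for every }w\in J'. \]
This forces $\min J<\min J'$. Let $\mathscr A_0=\{J_0\}$. Given $\mathscr A_\alpha$, let $\mathscr A_{\alpha+1}$ consist of the maximal members of the sets $\{J'\in\mathscr T:J\ll J'\}$, where $J\in\mathscr A_\alpha$. For a limit ordinal $\alpha$, let $\mathscr A_\alpha$ consist of the intersections, other than singletons, of decreasing sequences $(J_\beta)_{\beta<\alpha}$ with $J_\beta\in\mathscr A_\beta$. Each level is an antichain, and $\mathscr A=\bigcup_\alpha\mathscr A_\alpha$ is a tree of intervals which belongs to $N$.

An uncountable chain in $\mathscr A$ would give a decreasing sequence $(J_\alpha)_{\alpha<\omega_1}$ with $J_\alpha\in\mathscr A_\alpha$. The points $u_\alpha=\min J_\alpha$ would increase strictly and continuously to a point $u^*\in\bigcap_\alpha J_\alpha$. Since $J_\alpha\ll J_{\alpha+1}$, for every $\alpha$ some $\mu\in K$ would satisfy $\mu([u_\alpha,u^*))\ne0$, contrary to Lemma~\ref{lem:null}. Hence Lemma~\ref{lem:tree}(i) gives a partition of $\mathscr A$ into countable, relatively open sets, and we may take this partition in $N$.

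Let $J^*\in\mathscr C$ with $J^*\subseteq J_0$. We shall find a member of $\mathscr A\cap\mathscr C$ inside $J^*$. Let $J$ be the smallest member of $\mathscr A$ containing $J^*$; then $J\in\mathscr C$. Take $\mu\in K\cap N$ with $\mu([\min J,a))\ne0$. Since $|\mu|(C)=0$ and $\bigcap\mathscr C=C$, regularity gives $J'\in\mathscr C$ with $J'\subseteq J$ and $|\mu|(J')<|\mu([\min J,a))|$. Thus $J\ll J'$. The largest $J''\in\mathscr T$ such that $J'\subseteq J''$ and $J\ll J''$ belongs to $\mathscr A\cap\mathscr C$. It is strictly smaller than $J$, so it does not contain $J^*$, and hence $J''\subseteq J^*$.

It follows that $C$ belongs to $\mathscr A$ and is a limit of members of $\mathscr A\cap N$. The piece of the partition containing $C$ therefore meets $N$. So it belongs to $N$ and, being countable, is a subset of $N$. This gives $a\in N$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:retract}
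Under the hypothesis of Lemma~\textup{\ref{lem:good}}, the formula
\[ R_N\mu=\mu-\sum_{C\text{ a gap}}\mu|_C \]
defines a continuous retraction of $K$ onto $K_N$. Moreover, $R_N\mu$ is the unique member of $K_N$ which agrees with $\mu$ on $C(L)\cap N$.
\end{lemma}

\begin{proof}
Call two points of $L$ equivalent if no function in $C(L)\cap N$ separates them. By (L1) and elementarity, the equivalence classes are closed intervals, each containing at most one point of $N$. By Lemma~\ref{lem:gaps}, a class with more than one point consists of at most two gaps and at most one point of $N$, and a gap which contains both its endpoints is a class. By the Stone--Weierstrass theorem, a measure which annihilates $C(L)\cap N$ has zero image in the quotient space, so it gives mass zero to each closed union of classes.

Let $\mu\in K$. By elementarity and compactness, some $\nu\in K_N$ agrees with $\mu$ on $C(L)\cap N$. We have $\mu(C)=0$ for every gap $C$. Indeed, if $C$ contains both its endpoints, then $\mu(C)=\nu(C)=0$ by Lemma~\ref{lem:good}; otherwise Lemma~\ref{lem:average}(ii) applies. By Lemma~\ref{lem:gaps}(ii), the measure $\sigma=R_N\mu-\nu$ therefore annihilates $C(L)\cap N$.

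Since $|\sigma|(C)=0$ for each gap $C$, the restriction of $\sigma$ to a class is carried by at most one point. Its total mass is zero, so it vanishes. Hence $\sigma((\leftarrow,u])=0$ for every $u\in L$, and $\sigma=0$ by (L1). This proves the last statement. Restriction to $C(L)\cap N$ is thus a homeomorphism on the compact set $K_N$, and the continuity of $R_N$ follows.
\end{proof}

\begin{proposition}\label{prop:lines}
Let $K\subseteq C(L)^*$ be compact and countably tight. Suppose that $K$ is Corson compact or that $L$ satisfies condition \textup{(c)} of Theorem~\textup{\ref{thm:lines}}. Then $K$ is uniformly Eberlein compact.
\end{proposition}

\begin{proof}
The hypotheses pass to closed subsets of $K$, so we may use induction on the weight $\lambda$ of $K$. The metrizable case is clear. For uncountable $\lambda$, take a continuous chain $(N_\xi)_{\xi<\lambda}$ of models of cardinality less than $\lambda$, containing $L$ and $K$, such that $C(L)\cap\bigcup_\xi N_\xi$ separates the points of $K$.

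Write $R_\xi=R_{N_\xi}$ and $D_\xi=R_{\xi+1}-R_\xi$. By Lemma~\ref{lem:retract}, $R_\xi[K]$ has weight at most $|N_\xi|$, so it is uniformly Eberlein compact. Since $R_\xi R_{\xi+1}=R_\xi$, the set $D_\xi[K]$ is a continuous image of $R_{\xi+1}[K]$, and it is uniformly Eberlein compact too.

For $\mu\in K$, let $G_\xi$ be the union of the countably many gaps $C$ of $N_\xi$ with $|\mu|(C)>0$. These sets decrease with $\xi$, and $D_\xi\mu=\mu|_{G_\xi\setminus G_{\xi+1}}$. Hence
\begin{equation}\label{eq:l1}
\sum_{\xi<\lambda}\|D_\xi\mu\|\le\|\mu\|.
\end{equation}
Moreover, $R_0$ and the maps $D_\xi$ separate the points of $K$. Indeed, suppose that they agree at $\mu$ and $\mu'$. Induction shows that $R_\xi\mu=R_\xi\mu'$ for all $\xi$, the limit steps following from the last statement of Lemma~\ref{lem:retract}. Hence $\mu=\mu'$.

For $m\in\N$, the set $U_{\xi,m}=\{\sigma\in D_\xi[K]:\|\sigma\|>1/m\}$ is relatively open. Collapsing its complement to a point gives a uniformly Eberlein compact space, by Theorem~\ref{thm:known}(i). So there is a weakly continuous map $h_{\xi,m}$ from $D_\xi[K]$ into the unit ball of a Hilbert space $H_{\xi,m}$ which is injective on $U_{\xi,m}$ and vanishes precisely outside this set.

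By~\eqref{eq:l1}, the map $\mu\mapsto(h_{\xi,m}(D_\xi\mu))_{\xi<\lambda}$ from $K$ into $\bigl(\bigoplus_\xi H_{\xi,m}\bigr)_{\ell_2}$ is bounded, and hence weakly continuous. Together with $R_0$, these countably many maps embed $K$ in a countable product of uniformly Eberlein compact spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corson}]
Corson compact spaces are countably tight by Lemma~\ref{lem:tight}(i), so Proposition~\ref{prop:lines} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The implication (a)$\Rightarrow$(b) is trivial.

(c)$\Rightarrow$(a). Let $K\subseteq C(L)^*$ be compact and contain no copy of $[0,\omega_1]$. By Proposition~\ref{prop:measures} and Lemmas~\ref{lem:lift} and~\ref{lem:tree}(ii), $K$ is countably tight. Now apply Proposition~\ref{prop:lines}.

(b)$\Rightarrow$(c). Let $A\subseteq L^{[2]}$ be closed and contain no copy of $[0,\omega_1)$. The compact set
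\[ K=\{\delta_u-\delta_v:(u,v)\in A\}\cup\{0\} \]
is homeomorphic to the one-point compactification of $A$. It contains no copy of $[0,\omega_1]$, so it is uniformly Eberlein compact by (b). By Theorem~\ref{thm:known}(i) and~(iv), both coordinate projections of any compact subset of $A$ are metrizable, and hence so is that subset.

Embed $K$ in $\ell_2(\Gamma)$ with the weak topology, sending $0$ to $0$. The sets $\{x\in K:|x_\gamma|>1/n\}$, where $\gamma\in\Gamma$ and $n\in\N$, form a point-countable open cover of $A$. They are relatively compact in $A$, and therefore second countable. So each of them meets only countably many others. It follows that $A$ is a disjoint union of second countable open subspaces, and $A$ is metrizable.
\end{proof}

\begin{example}\label{ex:ladder}
We use an order type due to Baumgartner~\cite{Bau}. For each countable limit ordinal $\beta>0$, choose a strictly increasing sequence $y_\beta\in[0,\omega_1)^\N$ with supremum $\beta$. Order the set $Y$ of these sequences lexicographically, and let $L$ be the compact line of initial segments of $Y$. For a finite sequence $s$, let $Y_s$ be the set of members of $Y$ which extend $s$.

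Every closed subset $Z$ of $L$ is metrizable or contains $[0,\omega_1]$. Indeed, the clopen sets $\{z\in Z:y\in z\}$, $y\in Y$, separate the points of $Z$. If $Z$ is not metrizable, they are distinct for all $y$ in some uncountable set $Y'$. For some $s$, the members of $Y'\cap Y_s$ have uncountably many different next terms, since otherwise their suprema would be bounded below $\omega_1$. Thus $Y'$, and hence $Z$, contains a strictly increasing $\omega_1$-sequence.

Nevertheless, $L$ fails condition (c) of Theorem~\ref{thm:lines}. A non-empty convex set $I\subseteq Y$ determines the interval $J(I)$ of $L$ which runs from $\{y:y<I\}$ to $\{y:y<I\}\cup I$. The intervals $J(Y_s)$, for $Y_s\ne\emptyset$, and $J(\{y_\beta\})$ form a tree of intervals $\mathscr A$ with no uncountable chain. Suppose that $\mathscr A$ is partitioned into open sets. For each $\beta$, some finite initial segment $s_\beta$ of $y_\beta$ has $J(Y_{s_\beta})$ in the same piece as $J(\{y_\beta\})$. By the Pressing Down Lemma, $s_\beta$ is the same for uncountably many $\beta$, so some piece is uncountable. Lemma~\ref{lem:tree}(i) now shows that (c) fails.

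More precisely, the proof of that lemma shows that $\mathscr A$ is closed in $L^{[2]}$, is not metrizable and contains no copy of $[0,\omega_1)$. By the proof of (b)$\Rightarrow$(c), its one-point compactification satisfies neither alternative of the dichotomy. This space is zero-dimensional and has weight $\aleph_1$, so it embeds in $\{0,1\}^{\omega_1}$. Hence Theorem~\ref{thm:general}(ii) fails if uncountable powers are allowed in the definition of an ordinal-generated space.
\end{example}

\end{document}
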